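\documentclass[11pt,a4paper,twoside]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\osc}{\operatorname*{osc}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of Ma\~n\'e's conjectures in codimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bessi and Massart that Ma\~n\'e's
conjectures hold in codimension one Aubry-Mather theory.
\end{abstract}
\maketitle

\section{Introduction}

This note concerns Moser's variational problem on the torus \cite{Moser}.
Bessi and Massart \cite{BM} proved that the conjectures of Ma\~n\'e
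\cite{Mane} on generic Lagrangians are true for this problem. We prove their
theorem again, starting only from Moser's basic estimates and from the strict
convexity of the mean action.

Throughout, the Lagrangian $L(x,u,p)$, with $(x,u,p)\in\R^n\times\R\times\R^n$,
is subject to the following conditions.
\begin{itemize}
\item (H1): $L$ is of class $C^{l,\gamma}$, with $l\ge2$ and $\gamma>0$.
\item (H2): $L$ is $\Z^{n+1}$-periodic in $(x,u)$.
\item (H3): $\delta I\le L_{pp}\le\delta^{-1}I$ for some $\delta>0$.
\item (H4): $|L_{px}|+|L_{pu}|\le C(1+|p|)$ and
$|L_{xx}|+|L_{ux}|+|L_{uu}|\le C(1+|p|^2)$.
\end{itemize}
A \emph{potential} is an element of $\mathcal P$, where $\mathcal P$ is either
$C^\infty(\T^{n+1})$ or $C^{l,\gamma}(\T^{n+1})$; the proof is the same for
both. If $f$ is a potential, then $L+f$ satisfies (H1-4) too.

For a function $G(x,u,p)$ we write $G[w](x)=G(x,w(x),\nabla w(x))$. We denote
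by $\av{F}_R$ the average of a function $F$ over the ball $B(0,R)\subset\R^n$,
and by $\av{F}$ its limit as $R\to\infty$, when there is one. We say that $w$
has \emph{slope} $\rho$ if $w$ is Lipschitz and $w(x)-\rho\cdot x$ is bounded.
The \emph{translates} of $w$ are the functions
\[
\tau_{k,j}w(x)=w(x+k)+j,\qquad (k,j)\in\Z^n\times\Z .
\]
A function $w$ of rational slope $\rho$ is \emph{periodic} if $\tau_{k,j}w=w$
whenever $\rho\cdot k+j=0$.

A function $u\in W^{1,2}_{loc}(\R^n)$ is a \emph{minimizer} if
$\int(L[u+\phi]-L[u])\,dx\ge0$ for all $\phi\in C_0^\infty(\R^n)$. It is
\emph{non self intersecting} if each of its translates is everywhere above
$u$, everywhere below $u$, or equal to $u$. The non self intersecting
minimizers of slope $\rho$ are called \emph{$(L,\rho)$-minimizers}, and they
form a set $M_\rho=M_\rho(L)$. Here are the two results that we take from the
theory.

\begin{theorem}[\cite{Moser}]\label{moser}
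Every non self intersecting minimizer has a slope, and no $M_\rho$ is empty.
For every $A>0$ there are $K,\kappa>0$ such that the following holds for
$|\rho|\le A$.
\begin{itemize}
\item[(a)] If $\|f\|_{C^2}\le1$ and $u\in M_\rho(L+f)$, then
$\|u-u(0)-\rho\cdot x\|_{C^{1,\kappa}}\le K$.
\item[(b)] If $f_m\to0$ in $C^2$, $u_m\in M_\rho(L+f_m)$ and $u_m(0)$ is
bounded, then a subsequence of $u_m$ converges in $C^1_{loc}$ to an element of
$M_\rho(L)$.
\item[(c)] If $u,v\in M_\rho(L)$ and $u\le v$, then
$|\nabla v-\nabla u|\le K(v-u)$ on $\R^n$.
\end{itemize}
\end{theorem}

Point (a) is Theorems 2.1 and 3.1 of \cite{Moser}. It is uniform in $f$ because
the underlying interior estimates \cite{LU} depend only on the ellipticity and
growth constants of the Lagrangian. Point (b) follows from (a), Ascoli's theorem
and the strong maximum principle. Point (c) is the estimate behind Theorem 4.5
of \cite{Moser}. It amounts to the Harnack and Schauder inequalities
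\cite[Theorems 8.20 and 8.32]{GT} for the linear equation solved by $v-u$.

\begin{theorem}[\cite{Senn91}]\label{senn}
For $u\in M_\rho$, the mean action $\beta(\rho):=\av{L[u]}$ exists and is
independent of $u$. The function $\beta=\beta_L$ is strictly convex and
superlinear.
\end{theorem}

The convex conjugate $\alpha=\alpha_L$ of $\beta$ is therefore $C^1$, and
$\alpha'(c)=\rho$ if and only if $c\in\partial\beta(\rho)$. An
\emph{$(L-c)$-minimizer} is a non self intersecting minimizer $u$ with
$\av{L[u]-c\cdot\nabla u}=-\alpha(c)$. The \emph{current} induced by
$u\in M_\rho$ acts on smooth $n$-forms $\omega$ on $\T^{n+1}$ by
\[
T_u(\omega)=\av{\omega(x,u)\cdot(\nabla u,1)},
\]
where $(\nabla u,1)$ stands for the $n$-vector tangent to the graph of $u$.

\begin{theorem}[\cite{BM}]\label{main}
Let $L$ satisfy (H1-4). There is a residual set
$\mathcal O(L)\subset\mathcal P$ such that, for each $f\in\mathcal O(L)$,
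\begin{itemize}
\item for every $\rho\in\R^n$, the $(L+f,\rho)$-minimizers all induce one and
the same current; for $\rho\in\Q^n$, exactly one of them is periodic, up to
translation
\item for every $c\in\R^n$, the $(L+f-c)$-minimizers all induce one and the
same current
\item $\alpha'_{L+f}$ takes rational values on an open dense subset of $\R^n$.
\end{itemize}
\end{theorem}

The proof in \cite{BM} rests on Senn's description of $\partial\beta(\rho)$
\cite{Senn95}, on Bangert's uniqueness theorem \cite{B87} and his
classification of minimizers \cite{B89}, and on the genericity theorem of
Bernard and Contreras \cite{BC}. It also needs an action functional on currents
and a degree argument. We use none of these. Our main tool is to replace two
functions by two others with the same sum. This changes the total action only
at second order, and the new action is bounded below by the values of $\beta$.
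One such replacement gives the differentiability of $\beta$ in irrational
directions, and another gives the uniqueness of the current of irrational slope.
The corners of $\beta$ are found by lowering the potential in a gap.

We keep from \cite{BM} the division of the proof into parts, and the use of
Baire's theorem in Proposition \ref{dense}. The intermediate statements are
also known; it is their proofs that we shorten. Proposition \ref{diff} and
Lemma \ref{corner} are cases of the theorem of Senn \cite{Senn95}, which for
$n=1$ is due to Mather \cite{Mather90}. Proposition \ref{irrational} is in
\cite{BM}, where it is derived from \cite{B87}. For parametric integrands,
related results are obtained in \cite{AB} and, by means of calibrations, in
\cite{CGN}. As in these works, differentiability comes from the finite volume
of the gaps. Hull functions go back to Percival and Mather
\cite{Mather82}; see also \cite{Moser,SL}. Section \ref{sec-irr} is a
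quantitative form of the classical comparison of two minimizers with their
maximum and minimum \cite{AL,Moser}. Proposition \ref{generic} is the convexity
argument of Ma\~n\'e \cite{Mane}. Lemma \ref{corner} is akin to the fact that
closed forms supported off the Aubry set span flats of $\alpha$ \cite{Massart}.

\section{Averages and hull functions}

Averages of bounded functions over large balls are asymptotically invariant
under translation. From this and the divergence theorem, every $w$ of slope
$\rho$ satisfies
\begin{equation}\label{means}
\av{\tau_{k,j}w-w}=\rho\cdot k+j,\qquad \av{\nabla w}=\rho .
\end{equation}
If $\mu$ and $\zeta$ are Lipschitz, Taylor's formula and (H3) give, almost
everywhere,
\begin{equation}\label{taylor}
\frac\delta2|\nabla\zeta|^2-C\zeta^2\le L[\mu+\zeta]+L[\mu-\zeta]-2L[\mu]
\le C(\zeta^2+|\nabla\zeta|^2),
\end{equation}
where $C$ depends only on $L$ and on a bound for the two Lipschitz constants.

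\begin{lemma}\label{lower}
If $w$ has slope $\rho$, then $\liminf_{R\to\infty}\av{L[w]}_R\ge\beta(\rho)$.
The same inequality holds for $\int L[w_s]\,ds$, if $w_s$ is a measurable family
of functions of slope $\rho$, with a common Lipschitz constant, indexed by a
probability space.
\end{lemma}

\begin{proof}
Take $u\in M_\rho$, and a $1$-Lipschitz cutoff $\chi_R$ equal to $1$ on
$B(0,R-1)$ and to $0$ outside $B(0,R)$. By approximation, $u$ is minimal for
Lipschitz variations with compact support, so we may compare it with
$u+\chi_R(w-u)$. As $w-u$ is bounded, this gives
$\av{L[u]}_R\le\av{L[w]}_R+O(1/R)$. For a family, apply Fatou's lemma.
\end{proof}

We call \emph{hull} of slope $\rho$ a measurable family $(w_\theta)_{\theta\in\R}$
of functions of slope $\rho$, with a common Lipschitz constant, such that
\begin{equation}\label{equiv}
\tau_{k,j}w_\theta=w_{\theta+\rho\cdot k+j}
\qquad\text{for all }(k,j)\in\Z^n\times\Z .
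\end{equation}
Let $Q=[0,1]^n$, and let $\iint$ denote integration over
$(\theta,x)\in[0,1]\times Q$. If $G$ is continuous on $\T^{n+1}\times\R^n$, then
$\int_0^1G[w_\theta](x)\,d\theta$ is $\Z^n$-periodic in $x$, so its mean is
$\iint G[w_\theta]$. By Lemma \ref{lower} and dominated convergence,
\begin{equation}\label{percival}
\iint L[w_\theta]\ge\beta(\rho),\quad
\text{with equality if every $w_\theta$ is in $M_\rho$.}
\end{equation}

\begin{lemma}\label{hull}
Let $u\in M_\rho$. The functions
\[
u_\theta=\sup\{\tau_{k,j}u\ \colon\ \rho\cdot k+j<\theta\}
\]
belong to $M_\rho$ and form a hull, which we call the hull of $u$. Moreover,
\begin{itemize}
\item $u_\theta(x)$ is nondecreasing and left continuous in $\theta$
\item $u_\theta(x)-\rho\cdot x-\theta$ is bounded in $(\theta,x)$
\item $u_\theta\le\tau_{k,j}u$ whenever $\theta\le\rho\cdot k+j$.
\end{itemize}
\end{lemma}

\begin{proof}
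The translates of $u$ are totally ordered. By (\ref{means}), a larger value of
$\rho\cdot k+j$ gives a larger translate; this is the third point. The second
holds because $\tau_{k,j}u(x)=\rho\cdot x+\rho\cdot k+j+O(1)$. Thus $u_\theta$
is the limit of a monotone sequence of translates, and it lies in $M_\rho$ by
Theorem \ref{moser}(b). The first point and (\ref{equiv}) follow from the
definition.
\end{proof}

For rational $\rho$, (\ref{equiv}) shows that $u_\theta$ is periodic. In
particular, periodic $(L,\rho)$-minimizers exist.

\section{Classes with rational slope are dense}

In this section $L$ is any Lagrangian satisfying (H1-4). For $\rho\in\R^n$ we set
\[
E(\rho)=\{k\in\Z^n\ \colon\ \rho\cdot k\in\Z\}^\perp\subset\R^n .
\]

\begin{proposition}\label{diff}
If $c,c'\in\partial\beta(\rho)$, then $c-c'$ is orthogonal to $E(\rho)$.
\end{proposition}

\begin{proof}
Let $e\in E(\rho)$ be a unit vector, and let $(u_\theta)$ be the hull of some
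$u\in M_\rho$. The map $\theta\mapsto u_\theta(0)$ is the distribution function
of a probability measure $\nu$ on $\T=\R/\Z$. We fix $h\in(0,1)$ and a
continuous function $\phi\colon\T\to\R$, and we put
\[
D_\phi(\theta)=\osc_{k\in\{0,1\}^n}\bigl(e\cdot k+\phi(\theta+\rho\cdot k)\bigr),
\qquad
J=\int_0^1D_\phi(\theta)\,\nu([\theta,\theta+h))^2\,d\theta ,
\]
where $\osc$ is the maximum minus the minimum. We shall prove that
\begin{equation}\label{goal}
(c-c')\cdot e\le CJ/h ,
\end{equation}
where $C$, here and below, is independent of $h$ and $\phi$. By Lemma
\ref{circle}, $J/h$ can be made arbitrarily small. Since $c$ and $c'$ play
symmetric roles, the proposition follows.

\smallskip
\noindent\textbf{First step: exchanging two minimizers.}
For $\theta,t\in\R$ we define $\eta_{\theta,t}\colon\R^n\to[0,1]$ as follows. At
$z\in\Z^n$ it equals $1$ if $e\cdot z+\phi(\theta+\rho\cdot z)>t$, and $0$
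otherwise. On each cube $z+Q$ it is affine in each variable separately. Then
$|\nabla\eta_{\theta,t}|\le\sqrt n$. With $\ell=2(\|\phi\|_\infty+\sqrt n+1)$,
we also have:
\begin{itemize}
\item[(i)] $\eta_{\theta,t}=0$ where $e\cdot x\le t-\ell/2$, and
$\eta_{\theta,t}=1$ where $e\cdot x\ge t+\ell/2$;
\item[(ii)] on $z+Q$, the function $\eta_{\theta,t}$ is identically $0$ or
identically $1$, unless $t$ lies in a certain interval of length
$D_\phi(\theta+\rho\cdot z)$.
\end{itemize}
Let $\psi_\theta=u_{\theta+h}-u_\theta\ge0$, and let
\[
a_{\theta,t}=u_\theta+\eta_{\theta,t}\psi_\theta,\qquad
b_{\theta,t}=u_{\theta+h}-\eta_{\theta,t}\psi_\theta .
\]
Thus, in the direction $e$, the function $a_{\theta,t}$ climbs from $u_\theta$
to $u_{\theta+h}$, while $b_{\theta,t}$ descends from $u_{\theta+h}$ to $u_\theta$.
By Theorem \ref{moser}(c) and Gronwall's lemma,
$\psi_\theta+|\nabla\psi_\theta|\le C\psi_\theta(z)$ on $z+Q$. By (\ref{equiv}),
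\[
\psi_\theta(z)=\nu([\theta+\rho\cdot z,\theta+\rho\cdot z+h))\le1 .
\]
We apply (\ref{taylor}) with $\mu=(u_\theta+u_{\theta+h})/2$, once with
$\zeta=(\eta_{\theta,t}-\frac12)\psi_\theta$ and once with $\zeta=\psi_\theta/2$.
This gives
\[
L[a_{\theta,t}]+L[b_{\theta,t}]-L[u_\theta]-L[u_{\theta+h}]\le C\psi_\theta(z)^2
\qquad\text{on }z+Q .
\]
The left hand side vanishes unless $t$ is in the interval given by (ii). Hence,
for almost every $x$ and every interval $I$ of length $\ell$,
\begin{equation}\label{exchange}
\frac1\ell\int_I\int_0^1\bigl(L[a_{\theta,t}]+L[b_{\theta,t}]\bigr)(x)\,d\theta\,dt
\le2\int_0^1L[u_\theta](x)\,d\theta+\frac{CJ}\ell .
\end{equation}

\smallskip
\noindent\textbf{Second step: two staircases.}
For $(\theta,t)\in[0,1]\times[0,\ell]$ we define $w^\pm_{\theta,t}$ on the slab
$\{|e\cdot x-t-i\ell|\le\ell/2\}$, $i\in\Z$, by
\[
w^+_{\theta,t}=a_{\theta+ih,\,t+i\ell},\qquad
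w^-_{\theta,t}=b_{\theta-ih,\,t+i\ell}.
\]
By (i), the definitions agree where two slabs meet, so these functions are
uniformly Lipschitz. Since $i=e\cdot x/\ell+O(1)$, the second point of Lemma
\ref{hull} shows that $w^\pm_{\theta,t}$ has slope $\rho\pm he/\ell$.

Fix $x$. The index $i$ of its slab does not depend on $\theta$, and
$L[a_{\theta,t}]$ and $L[b_{\theta,t}]$ are $1$-periodic in $\theta$. As $t$ runs
over $[0,\ell]$, the number $t+i\ell$ runs once over the interval $I$ of length
$\ell$ centered at $e\cdot x$. So the average over $(\theta,t)$ of
$(L[w^+_{\theta,t}]+L[w^-_{\theta,t}])(x)$ is the left hand side of
(\ref{exchange}). We now average over $x\in B(0,R)$ and let $R\to\infty$. By
Lemma \ref{lower} and (\ref{percival}),
\[
\beta(\rho+he/\ell)+\beta(\rho-he/\ell)\le2\beta(\rho)+CJ/\ell .
\]
As $c$ and $c'$ are subgradients, the left hand side is at least
$2\beta(\rho)+(h/\ell)(c-c')\cdot e$. This proves (\ref{goal}).
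\end{proof}

\begin{proposition}\label{dense}
Every nonempty open set $U\subset\R^n$ contains a point at which $\alpha'$ is
rational.
\end{proposition}

\begin{proof}
The sets $\{c\ \colon\ \alpha'(c)\cdot k=j\}$, for $(k,j)\in\Z^n\times\Z$, are
closed, so their boundaries are nowhere dense. By Baire's theorem, some $c\in U$
lies on none of these boundaries. Let $\rho=\alpha'(c)$ and $E=E(\rho)$. The
affine space $\rho+E$ is defined by finitely many equations $r\cdot k=j$ with
integer coefficients. Hence its rational points are dense in it, and, by the
choice of $c$, we can shrink $U$ around $c$ so that
$\alpha'(U)\subset\rho+E$. If $E=\{0\}$, then $\rho$ is rational and we are done.

Otherwise, let $B\subset U$ be a closed ball of the affine space $c+E$, centered
at $c$. The function $d\mapsto\alpha(d)-\rho\cdot d$ attains its minimum exactly
on $\partial\beta(\rho)$, and by Proposition \ref{diff} this set meets $c+E$ only
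at $c$. So its value at $c$ is strictly below its minimum on the boundary sphere
of $B$. The same is then true of $d\mapsto\alpha(d)-r\cdot d$, for a rational
$r\in\rho+E$ close to $\rho$. This function therefore attains its minimum over $B$
at a relative interior point $d$. There $\alpha'(d)-r$ is orthogonal to $E$. It
also belongs to $E$, so $\alpha'(d)=r$.
\end{proof}

\section{Rational slopes: generic uniqueness and its consequences}

In this section $\rho\in\Q^n$, and $q$ is a positive integer with $q\rho\in\Z^n$.
If $w$ is periodic of slope $\rho$, then $G[w]$ is $q\Z^n$-periodic for every $G$
defined on $\T^{n+1}\times\R^n$. The graph of a periodic minimizer $u$ projects
to a compact set $\Sigma_u\subset\T^{n+1}$. The lift of $\Sigma_u$ to $\R^{n+1}$
is the disjoint, locally finite union of the graphs of the translates of $u$.

\begin{proposition}\label{generic}
For all $f$ in a residual set $\mathcal O(L,\rho)\subset\mathcal P$, any two
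periodic $(L+f,\rho)$-minimizers are translates of each other.
\end{proposition}

\begin{proof}
By Lemma \ref{lower}, $b(f):=\beta_{L+f}(\rho)$ is the minimum of
$\av{L[w]+f[w]}$ over the periodic $w$ of slope $\rho$. So $b$ is concave, and
$1$-Lipschitz for the sup norm. Let $g$ range over a countable set of smooth
functions which is dense in $C^0(\T^{n+1})$, and $m$ over the positive integers.
The set
\[
\mathcal O_{g,m}=\{f\ \colon\ 2b(f)-b(f+tg)-b(f-tg)<t/m\ \text{ for some }t>0\}
\]
is open. It is dense, because the concave function $s\mapsto b(f+sg)$ is
differentiable almost everywhere. Let $\mathcal O(L,\rho)$ be the intersection
of these sets.

Take $f\in\mathcal O(L,\rho)$ and two periodic $(L+f,\rho)$-minimizers $u$ and
$v$. For $t>0$ we have
\[
b(f+tg)\le b(f)+t\av{g[u]},\qquad b(f-tg)\le b(f)-t\av{g[v]} .
\]
Hence $\av{g[v]}-\av{g[u]}<1/m$ for all $g$ and $m$. It follows that
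$\av{g[v]}\le\av{g[u]}$ for every continuous $g$. Taking for $g$ the distance to
$\Sigma_u$, we get $\Sigma_v\subset\Sigma_u$. Since the graph of $v$ is connected,
$v$ is a translate of $u$.
\end{proof}

In the next two lemmas we assume that the periodic $(L,\rho)$-minimizers are the
translates of a single function $\bar u$.

\begin{lemma}\label{rational}
For every $u\in M_\rho$ and every continuous $G$ on $\T^{n+1}\times\R^n$, the
mean $\av{G[u]}$ exists and equals $\av{G[\bar u]}$.
\end{lemma}

\begin{proof}
For $v\in M_\rho$, let $F(v)$ be the average of $G[v]$ over $[0,q]^n$, and let
\[
\Delta(v)=\sum_{i=1}^n|v(qe_i)-v(0)-q\rho_i| ,
\]
where $(e_i)$ is the canonical basis. Suppose that $\Delta(v)=0$. As $v$ is non
self intersecting, it is fixed by each $\tau_{qe_i,-q\rho_i}$. So if
$\rho\cdot k+j=0$, then $v$ is fixed by $\tau_{k,j}^q$, which rules out
$\tau_{k,j}v>v$ and $\tau_{k,j}v<v$. Thus $v$ is periodic, and
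$F(v)=\av{G[\bar u]}$. Now $F$ and $\Delta$ are continuous on $M_\rho/\Z$, which
is compact by Theorem \ref{moser}(b). Therefore, for every $\epsilon>0$ there is
$C_\epsilon$ such that
\[
|F(v)-\av{G[\bar u]}|\le\epsilon+C_\epsilon\Delta(v)\qquad\text{for all }v\in M_\rho .
\]
We average this over $v=u(\cdot+k)$, for $k\in q\Z^n\cap B(0,R)$. The sign of
$u(k+qe_i)-u(k)-q\rho_i$ does not depend on $k$. So the absolute values of these
numbers telescope along each line parallel to $e_i$, with sum at most $2K$. Hence
the average of $\Delta$ is $O(1/R)$, and
$\limsup_{R\to\infty}|\av{G[u]}_R-\av{G[\bar u]}|\le\epsilon$.
\end{proof}

\begin{lemma}\label{corner}
The convex set $\partial\beta(\rho)$ has nonempty interior.
\end{lemma}

\begin{proof}
The differences $\tau_{k,j}\bar u-\bar u$ are $q\Z^n$-periodic, and there are
finitely many of them up to additive integers. So there is $\epsilon\in(0,1/2)$
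such that the positive ones are everywhere larger than $2\epsilon$. The strip
\[
\{(x,\bar u(x)+s)\ \colon\ x\in\R^n,\ \epsilon\le s\le2\epsilon\}
\]
then projects to a compact set $S\subset\T^{n+1}$ disjoint from $\Sigma_{\bar u}$.
Choose a smooth $g\ge0$ on $\T^{n+1}$, equal to $1$ on $S$ and to $0$ near
$\Sigma_{\bar u}$.

\smallskip
\noindent\textbf{Observation 1.} \emph{There is $t>0$ such that
$\beta_{L-tg}(\rho)\ge\beta(\rho)$.}

Let $v_t$ be a periodic $(L-tg,\rho)$-minimizer with $v_t(0)\in[0,1]$. By Theorem
\ref{moser}(b), along a sequence $t\to0^+$ these functions converge to a periodic
$(L,\rho)$-minimizer, that is, to a translate of $\bar u$. By periodicity the
convergence is uniform. So $g[v_t]\equiv0$ for some $t>0$, and Lemma \ref{lower}
gives $\beta_{L-tg}(\rho)=\av{L[v_t]}\ge\beta(\rho)$.

\smallskip
\noindent\textbf{Observation 2.} \emph{There is $C>0$ such that
$\liminf_{R\to\infty}\av{g[w]}_R\ge|r-\rho|/C$ whenever $|r-\rho|\le1$ and
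$w\in M_r(L)$.}

Take a smooth function $\chi\colon\R\to\R$ with $\chi(s+1)=\chi(s)+1$, whose
derivative is supported in $[\epsilon,2\epsilon]+\Z$. Then $\chi(w-\bar u)$ has
slope $r-\rho$. Its gradient is bounded by a constant $C$, by Theorem
\ref{moser}(a), and it vanishes unless $(x,w(x))$ projects into $S$. Thus
$|\nabla(\chi(w-\bar u))|\le Cg[w]$, and the claim follows from (\ref{means}).

\smallskip
Now take $c\in\partial\beta_{L-tg}(\rho)$, and write $L[w]=(L-tg)[w]+tg[w]$ for
$w\in M_r(L)$. By Lemma \ref{lower} for $L-tg$ and the two observations,
\[
\beta(r)\ge\beta_{L-tg}(r)+\frac tC|r-\rho|
\ge\beta(\rho)+c\cdot(r-\rho)+\frac tC|r-\rho|
\]
for $|r-\rho|\le1$. Since $\beta$ is convex, $\partial\beta(\rho)$ contains the
ball of radius $t/C$ centered at $c$.
\end{proof}

\section{Irrational slopes: uniqueness of the current}\label{sec-irr}

Here, again, $L$ is any Lagrangian satisfying (H1-4).

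\begin{proposition}\label{irrational}
Let $\rho\in\R^n\setminus\Q^n$ and $G\in C^1(\T^{n+1}\times\R^n)$. Then the mean
$\av{G[u]}$ exists for all $u\in M_\rho$, and it does not depend on $u$.
\end{proposition}

\begin{proof}
Let $u,v\in M_\rho$, with hulls $(u_\theta)$ and $(v_\theta)$. We shall use twice
that the group $\Lambda=\rho\cdot\Z^n+\Z$ is dense in $\R$.

\smallskip
\noindent\textbf{Observation 1.} \emph{We have $\av{G[u]}=\iint G[u_\theta]$, and
likewise for $v$.}

Fix $\theta$ and $\epsilon>0$. By Lemma \ref{hull}, (\ref{means}) and the density
of $\Lambda$, there are translates $u'\le u_\theta\le u''$ of $u$ with
$\av{u''-u'}<\epsilon$. By Theorem \ref{moser}(c),
$|G[u_\theta]-G[u']|\le C(u''-u')$. Also $\av{G[u']-G[u]}=0$, since $G[u']$ is a
shift of the bounded function $G[u]$. As $\epsilon$ is arbitrary,
$\av{G[u_\theta]-G[u]}=0$. We integrate over $\theta\in[0,1]$ and use dominated
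convergence.

\smallskip
Replacing $v_\theta$ by $v_{\theta+a}$ gives another hull of minimizers. This
leaves $\iint G[v_\theta]$ unchanged, and adds $a$ to $\iint v_\theta$. So we may
assume that $\psi_\theta=v_\theta-u_\theta$ satisfies $\iint\psi_\theta=0$. It
remains to prove that $\psi_\theta(x)=0$ almost everywhere.

\smallskip
\noindent\textbf{Observation 2.} \emph{There is $C$ such that, for all $\epsilon>0$,}
\begin{equation}\label{band}
\iint_{\{|\psi_\theta|\le\epsilon\}}|\nabla\psi_\theta|^2\le C\epsilon^2 .
\end{equation}

Consider the two hulls of slope $\rho$
\[
w_\theta^\pm=\frac{u_\theta+v_\theta}2\pm\frac12\max(|\psi_\theta|,\epsilon).
\]
Where $|\psi_\theta|>\epsilon$, they coincide with $u_\theta$ and $v_\theta$, in
some order. Almost everywhere on $\{|\psi_\theta|\le\epsilon\}$, the last term
equals $\epsilon/2$ and has zero gradient. On that set, (\ref{taylor}) with
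$\mu=(u_\theta+v_\theta)/2$ gives
\[
L[w^+_\theta]+L[w^-_\theta]-L[u_\theta]-L[v_\theta]
\le C\epsilon^2-\frac\delta8|\nabla\psi_\theta|^2 .
\]
The left hand side vanishes off that set, and its integral is nonnegative by
(\ref{percival}). This proves (\ref{band}).

\smallskip
\noindent\textbf{Conclusion.}
Let $s_\epsilon(\theta,x)=\max(-1,\min(\psi_\theta(x)/\epsilon,1))$. Its gradient
in $x$ is $\nabla\psi_\theta/\epsilon$ on $\{0<|\psi_\theta|<\epsilon\}$, and
vanishes almost everywhere else. By (\ref{band}) and the Cauchy-Schwarz
inequality,
\[
\iint|\nabla s_\epsilon|\le C\Bigl(\iint\mathbf 1_{\{0<|\psi_\theta|<\epsilon\}}\Bigr)^{1/2}
\longrightarrow0\qquad\text{as }\epsilon\to0 .
\]
Since $\psi_\theta(x+k)=\psi_{\theta+\rho\cdot k+j}(x)$, the same convergence holds
on every bounded subset of $\R\times\R^n$. But $s_\epsilon$ tends to
$\sgn\psi_\theta(x)$ boundedly. So $\sgn\psi_\theta(x)$ has zero distributional
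gradient in $x$, and agrees almost everywhere with a function of $\theta$ alone.
That function is invariant under the dense group $\Lambda$, hence almost
everywhere constant. As $\iint\psi_\theta=0$, the constant is $0$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $\mathcal O(L)$ be the intersection, over $\rho\in\Q^n$, of the sets
$\mathcal O(L,\rho)$ of Proposition \ref{generic}. It is residual. We fix
$f\in\mathcal O(L)$, and write $\alpha$ and $\beta$ for $\alpha_{L+f}$ and
$\beta_{L+f}$.

\smallskip
\noindent\textbf{First statement.}
For rational $\rho$, a periodic minimizer exists by Lemma \ref{hull}, and it is
unique up to translation by Proposition \ref{generic}. For a smooth $n$-form
$\omega$ we have $T_u(\omega)=\av{G[u]}$, with $G(x,u,p)=\omega(x,u)\cdot(p,1)$.
This is the same for all $u\in M_\rho(L+f)$, by Lemma \ref{rational} if $\rho$ is
rational and by Proposition \ref{irrational} if it is not.

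\smallskip
\noindent\textbf{Second statement.}
By (\ref{means}), a function $u\in M_\rho(L+f)$ is an $(L+f-c)$-minimizer exactly
when $\beta(\rho)-c\cdot\rho=-\alpha(c)$, that is, when $\rho=\alpha'(c)$. So the
first statement applies.

\smallskip
\noindent\textbf{Third statement.}
Let $U$ be the union of the interiors of the sets $\partial\beta(\rho)$, for
$\rho\in\Q^n$. It is open, and $\alpha'$ is rational on it. By Lemma \ref{corner},
each of these convex sets is the closure of its interior. The closure of $U$ thus
contains every $c$ with $\alpha'(c)\in\Q^n$, and it is $\R^n$ by Proposition
\ref{dense}. \qed

\appendix
\section{A little measure theory}

The function $D_\phi$ is the one defined in the proof of Proposition \ref{diff}.

\begin{lemma}\label{circle}
Let $\nu$ be a probability measure on $\T$, let $e\in E(\rho)$ be a unit vector,
and let $\epsilon>0$. There is a continuous $\phi\colon\T\to\R$ such that
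\[
\lim_{h\to0^+}\frac1h\int_0^1D_\phi(\theta)\,\nu([\theta,\theta+h))^2\,d\theta<\epsilon .
\]
\end{lemma}

\begin{proof}
By Fubini's theorem, the expression under the limit equals
\[
\int_\T\Bigl(\frac1h\int_{s-h}^sD_\phi(\theta)\,\nu([\theta,\theta+h))\,d\theta\Bigr)d\nu(s).
\]
For continuous $\phi$, the inner average is bounded and tends to
$D_\phi(s)\nu(\{s\})$. So the limit is
\[
S(\phi)=\sum_sD_\phi(s)\,\nu(\{s\})^2 ,
\]
a sum over the atoms of $\nu$. It involves only the values of $\phi$ on the
countable set $X\subset\T$ formed by the orbits of the atoms under the rotations
$s\mapsto s+\rho\cdot k$, $k\in\Z^n$. Any bounded function on $X$ is a bounded
pointwise limit of restrictions of continuous functions. By dominated
convergence, it suffices to find a bounded $\phi\colon X\to\R$ with
$S(\phi)<\epsilon$.

Choose a point $s_0$ in each orbit, and set $y(s_0+\rho\cdot k)=e\cdot k$. This is
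well defined, because $e\cdot k=0$ whenever $\rho\cdot k\in\Z$. Let
$\phi_N=-\max(-N,\min(y,N))$. For $s\in X$ we have
\[
e\cdot k+\phi_N(s+\rho\cdot k)=(y+\phi_N)(s+\rho\cdot k)-y(s).
\]
Now $y+\phi_N$ is a $1$-Lipschitz function of $y$, which vanishes for $|y|\le N$.
Hence $D_{\phi_N}(s)\le\sqrt n$ for all $N$, and $D_{\phi_N}(s)=0$ when $N$ is
large, depending on $s$. By dominated convergence, $S(\phi_N)\to0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} S. Aubry, P. Y. Le Daeron, \emph{The discrete Frenkel-Kontorova
model and its extensions I}, Physica D 8 (1983), 381--422.

\bibitem{AB} F. Auer, V. Bangert, \emph{Differentiability of the stable norm in
codimension one}, Amer. J. Math. 128 (2006), 215--238.

\bibitem{B87} V. Bangert, \emph{A uniqueness theorem for $\Z^n$-periodic
variational problems}, Comment. Math. Helv. 62 (1987), 511--531.

\bibitem{B89} V. Bangert, \emph{On minimal laminations of the torus}, Ann. Inst.
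H. Poincar\'e Anal. Non Lin\'eaire 6 (1989), 95--138.

\bibitem{BC} P. Bernard, G. Contreras, \emph{A generic property of families of
Lagrangian systems}, Ann. of Math. 167 (2008), 1099--1108.

\bibitem{BM} U. Bessi, D. Massart, \emph{Ma\~n\'e's conjectures in codimension
one}, arXiv:1009.5474.

\bibitem{CGN} A. Chambolle, M. Goldman, M. Novaga, \emph{Plane-like minimizers
and differentiability of the stable norm}, arXiv:1205.1289.

\bibitem{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic partial differential
equations of second order}, 2nd edition, Springer, 1983.

\bibitem{LU} O. A. Ladyzhenskaya, N. N. Ural'tseva, \emph{Linear and quasilinear
elliptic equations}, Academic Press, 1968.

\bibitem{Mane} R. Ma\~n\'e, \emph{Generic properties and problems of minimizing
measures of Lagrangian systems}, Nonlinearity 9 (1996), 273--310.

\bibitem{Massart} D. Massart, \emph{On Aubry sets and Mather's action
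functional}, Israel J. Math. 134 (2003), 157--171.

\bibitem{Mather82} J. N. Mather, \emph{Existence of quasi-periodic orbits for
twist homeomorphisms of the annulus}, Topology 21 (1982), 457--467.

\bibitem{Mather90} J. N. Mather, \emph{Differentiability of the minimal average
action as a function of the rotation number}, Bol. Soc. Brasil. Mat. 21 (1990),
59--70.

\bibitem{Moser} J. Moser, \emph{Minimal solutions of variational problems on a
torus}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 3 (1986), 229--272.

\bibitem{Senn91} W. Senn, \emph{Strikte Konvexit\"at f\"ur Variationsprobleme auf
dem $n$-dimensionalen Torus}, Manuscripta Math. 71 (1991), 45--65.

\bibitem{Senn95} W. Senn, \emph{Differentiability properties of the minimal
average action}, Calc. Var. Partial Differential Equations 3 (1995), 343--384.

\bibitem{SL} X. Su, R. de la Llave, \emph{Percival Lagrangian approach to
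Aubry-Mather theory}, arXiv:1104.2636.

\end{thebibliography}

\end{document}
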